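\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\inte}{\operatorname{int}}

\title{\LARGE\textbf{Robustness of Degenerate Homoclinic Tangencies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every closed manifold of dimension at least four there is an open set of $C^r$ diffeomorphisms, $2\le r\le\infty$, in which homoclinic tangencies of corank two are dense although no basic set has a robust tangency of corank two. On every closed manifold of dimension $d\geq2$ there is a horseshoe with a robust tangency of order $d-1$. This order is the largest possible for basic sets with a one-dimensional stable or unstable direction. In particular, in dimension three cubic tangencies can be robust and quartic ones cannot. These results answer two questions of Mints and Turaev.
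\end{abstract}

\section{Introduction}
A tangency between the invariant manifolds of a periodic orbit is destroyed by a small perturbation. Newhouse discovered that this may fail when the periodic orbit is replaced by a horseshoe: for every nearby map, some stable manifold of the horseshoe is still tangent to some unstable one, see \cite{N1,N2,PV}. Tangencies can therefore be present in an open set of systems in two forms. They may be {\it dense}, or they may be {\it robust}. For quadratic tangencies, the classical way to obtain the first form is to establish the second.

This paper compares the two forms for degenerate tangencies. Degeneracy is measured by two numbers, see Definition \ref{def:tangency}. The {\it corank} is the dimension of the intersection of the two tangent spaces. The {\it order} is $1$ for a quadratic tangency, $2$ for a cubic one, and so on. Tangencies of all orders are dense in the Newhouse regions. This was proved for surfaces in \cite{GTS} and in every dimension by Mints and Turaev in \cite{MT}. They also proved that tangencies of corank two are dense in the Newhouse regions associated with a bi-focus. Robust tangencies of large corank had been constructed earlier, by other mechanisms, in \cite{As,BR}. Mints and Turaev ask the following, see Questions 1 and 2 in \cite{MT}:
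\begin{itemize}
\item[-] are there open regions where tangencies of corank $c$ are dense, but no basic set has a robust tangency of corank $c$?
\item[-] are there basic sets with robust tangencies of high order?
\end{itemize}
Both answers are positive. For the first question we treat $c=2$, the case which motivates it, see Theorem \ref{theo:A}.
\vskip .2 cm
{\it
\paragraph{\bf Theorem A.} Let $M$ be a closed manifold of dimension at least $4$ and let $2\le r\le\infty$. There is a non-empty open set $\mathcal U\subset\Diff^r(M)$ such that
\begin{itemize}
\item[-] the maps having a periodic orbit with a homoclinic tangency of corank two are dense in $\mathcal U$,
\item[-] for a generic map in $\mathcal U$, all tangencies of all basic sets have corank one.
\end{itemize}
In particular, no basic set of any map in $\mathcal U$ has a robust tangency of corank two.}
\vskip .2 cm
The density is supplied by \cite{MT}. Our contribution is the second item. It concerns all basic sets, including the ones created by perturbation, whose hyperbolicity may be arbitrarily weak. The cases $c=1$ and $c\ge3$ of the question are not addressed here.

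The second question is answered by Theorem \ref{theo:B}, which gives the following.
\vskip .2 cm
{\it
\paragraph{\bf Theorem B.} Every closed manifold of dimension $d\ge2$ has a $C^\infty$ diffeomorphism with a horseshoe which has a one-dimensional unstable direction and a $C^d$-robust tangency of order $d-1$.}
\vskip .2 cm
For $d=2$ this is the result of \cite{N1}. The order cannot be increased, see Theorem \ref{theo:C}.
\vskip .2 cm
{\it
\paragraph{\bf Theorem C.} Let $M$ be a closed manifold of dimension $d\geq 2$ and let $d\le r\le\infty$. For a generic map in $\Diff^r(M)$, every tangency of a basic set with a one-dimensional stable or unstable direction has order at most $d-1$. In particular, such a basic set never has a robust tangency of order $d$ or more.}
\vskip .2 cm
In dimensions two and three, Theorem C covers every basic set of saddle type. The largest order of a robust tangency is thus $1$ on surfaces and $2$ on three-manifolds, whereas tangencies of every order are dense in the Newhouse regions. In dimension four or more we make no claim about the order for basic sets of the other indices.

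Theorems A and C rest on a dimension count. If the jets of the stable and unstable manifolds form sets of small enough dimension, almost every member of a suitable unfolding has no degenerate tangency. Counts of this kind were used by Palis and Takens for quadratic tangencies on surfaces, see \cite{PT}. On surfaces the laminations are regular and the count is classical. In higher dimension the jets are in general only H\"older functions of the point, and they can form a set much larger than the basic set itself. This is what the blenders in Grassmannian bundles of \cite{BR} exploit. The main step in Theorem C is that the jets of one-dimensional unstable manifolds always form a set of dimension at most $d$, with no bunching assumption. Theorem B combines the covering property of the blenders of Bonatti and D\'iaz \cite{BD} with a variant of Newhouse's argument for thick Cantor sets.

\section{Preliminaries}\label{sec:prelim}
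We fix here the terminology and state the results which will be quoted. For the general theory of hyperbolic sets we refer to \cite{Bo,PT,Sh}. Throughout, $M$ is a closed $C^\infty$ manifold of dimension $d$.

As in \cite{MT}, a {\it basic set} is a compact, transitive, locally maximal and totally disconnected hyperbolic set. Its splitting is denoted by $E^s\oplus E^u$. Let $W^s_\eta(\Lambda)$ and $W^u_\eta(\Lambda)$ be the unions of the closed local stable and unstable manifolds of size $\eta$, for an adapted metric.

Given a compact set $V\subset M$, let $\mathcal V(V)$ be the set of diffeomorphisms $f$ for which $\Lambda_f=\bigcap_{j\in\mathbb Z} f^j(V)$ is a basic set contained in $\inte V$. This set is $C^1$-open, and $\Lambda_g$ is the continuation of $\Lambda_f$. A point whose forward orbit stays in $V$ enters $W^s_\eta(\Lambda_f)$ after a number of iterates which is bounded, locally uniformly in $f$. The same holds for backward orbits and $W^u_\eta(\Lambda_f)$. The local invariant manifolds depend continuously, in the $C^r$ topology, on the point and on $f\in\Diff^r(M)$.

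\begin{defin}\label{def:tangency}
A \emph{tangency} of a basic set $\Lambda$ is a point $z\in W^u(p)\cap W^s(q)$, with $p,q\in\Lambda$, such that
$$c=\dim\left(T_zW^u(p)\cap T_zW^s(q)\right)\geq1.$$
The number $c$ is its \emph{corank}. Suppose that one of the two manifolds is a curve, regularly parametrized by $\gamma$ with $\gamma(0)=z$. Let $h=0$ be a regular local equation of the other one. The tangency has \emph{order at least $n$} if the first $n$ derivatives of $h\circ\gamma$ vanish at $0$. It has \emph{order $n$} if moreover the next derivative does not vanish.
\end{defin}

\begin{defin}
A basic set $\Lambda_f$ has a \emph{$C^r$-robust} tangency of a given kind if $\Lambda_g$ has a tangency of that kind for all $g$ in a $C^r$ neighborhood of $f$.
\end{defin}

\begin{rem}\label{rem:MT}
In \cite{MT} the orbit of tangency is also required to stay close to a fixed compact subset of $W^s(\Lambda_f)\cup W^u(\Lambda_f)$. Theorems A and C exclude robustness even without this requirement. The example in Theorem B satisfies it.
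\end{rem}

A saddle periodic orbit is a {\it bi-focus} if the stable multipliers closest to the unit circle are one pair of non-real numbers, and so are the unstable ones. The next statement follows from Proposition 1.1 and Theorem 4 in \cite{MT}.

\begin{theo}\label{theo:MT}
Let $2\le r\le\infty$ and let $f\in\Diff^r(M)$ have a bi-focus with a homoclinic tangency. Every $C^r$ neighborhood of $f$ contains a non-empty open set in which the maps having a periodic orbit with a homoclinic tangency of corank two are dense.
\end{theo}

A totally disconnected set of saddle type is an attractor neither for $f$ nor for $f^{-1}$. The characterization of attractors by Bowen and Ruelle, see Chapter 4 of \cite{Bo}, therefore gives the following.

\begin{theo}\label{theo:Bowen}
On a basic set of saddle type of a $C^2$ diffeomorphism, the functions $-\log|\det Df|_{E^u}|$ and $\log|\det Df|_{E^s}|$ have negative topological pressure.
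\end{theo}

The next bound is the Vitushkin--Ivanov inequality for semialgebraic sets, see Chapters 3 and 5 of \cite{YC}. We write $\mathcal H^k$ for the $k$-dimensional Hausdorff measure.

\begin{theo}\label{theo:Vit}
Let $S\subset\R^l$ be a bounded semialgebraic set of dimension at most $k$, with $k\geq1$. For $0<\rho\le1$, it can be covered by at most $C\left(\mathcal H^k(S)+\rho\right)\rho^{-k}$ balls of radius $\rho$. The constant $C$ depends only on $l$, on a bound for the diameter of $S$, and on the number and degrees of the polynomials defining $S$.
\end{theo}

Finally we recall the {\it disc theorem}, see Chapter 8 of \cite{Hi}. In an open ball of $\R^d$, $d\geq2$, any orientation preserving embedding of a finite union of disjoint closed $d$-discs extends to a compactly supported diffeomorphism of the ball.

\section{Removal of degenerate tangencies}\label{sec:removal}
In this section we reduce the non-existence statements to dimension estimates. The $n$-jets of $k$-dimensional submanifolds of $M$, base point included, form a manifold on which the $C^\infty$ diffeomorphisms act smoothly. Let $\Lambda$ be a basic set of a $C^\infty$ diffeomorphism. For $x\in W^u(\Lambda)$, let $j^u_n(x)$ be the $n$-jet at $x$ of the unstable manifold through $x$, and set
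$$D^u_n(\Lambda)=\overline{\dim}_B\; j^u_n\left(W^u_\eta(\Lambda)\right),$$
where $\overline{\dim}_B$ is the upper box dimension. By invariance, this number does not depend on the small size $\eta$. Define $j^s_n$ and $D^s_n(\Lambda)$ in the same way.

We treat two situations together. In each of them we specify which tangencies are called {\it degenerate}, and two integers $n$ and $\ell$:
\begin{itemize}
\item[-] the tangencies of corank at least $c$, with $n=1$ and $\ell=c^2$,
\item[-] the tangencies of order at least $n$ of basic sets with $\dim E^u=1$, with $\ell=n$.
\end{itemize}
In both cases the pairs of $n$-jets which have the same base point and a degenerate tangency form a closed set $\Sigma$. It is a finite union of submanifolds of codimension at least $d+\ell$, each invariant under diffeomorphisms.

\begin{prop}\label{prop:removal}
Let $n\le r\le\infty$ and let $\mathcal O\subset\Diff^r(M)$ be open. Suppose that, for every $C^\infty$ map in $\mathcal O$, every basic set $\Lambda$ with a degenerate tangency satisfies
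\begin{equation}\label{eq:count}
D^u_n(\Lambda)+D^s_n(\Lambda)<d+\ell .
\end{equation}
Then, for a generic map in $\mathcal O$, no basic set has a degenerate tangency.
\end{prop}

We first remove the tangencies locally. Fix a compact set $V$ and an integer $k\geq1$, and let $\mathcal V=\mathcal O\cap\mathcal V(V)$. For $f\in\mathcal V$, let $T(f)$ be the set of degenerate tangencies $z$ of $\Lambda_f$ such that $f^j(z)\in V$ for all $|j|\ge k$. By the continuity of the local invariant manifolds,
\begin{equation}\label{eq:closed}
\{(f,z)\mid z\in T(f)\}\text{ is closed in }\mathcal V\times M .
\end{equation}

\begin{lem}\label{lem:local}
Let $f\in\mathcal V$ and $z\in T(f)$. There are a closed ball $B'$ centered at $z$ and an open neighborhood $\mathcal W$ of $f$ such that the maps $g$ with $T(g)\cap B'=\emptyset$ are dense in $\mathcal W$.
\end{lem}
\begin{proof}
The point $z$ is not in $\Lambda_f$, where the invariant manifolds are transversal. Its orbit converges to $\Lambda_f$, so it is not periodic. Take an open set $V'\supset\Lambda_f$ whose closure misses $z$, and $k'$ such that $\bigcap_{|j|\le k'}f^j(V)\subset V'$. Let $B$ be a closed coordinate ball centered at $z$ which is disjoint from $\overline{V'}$ and from $f^j(B)$ for $0<|j|\le k+k'$. These conditions persist in a neighborhood $\mathcal W\subset\mathcal V$ of $f$. Hence, if $g\in\mathcal W$ and $x\in T(g)\cap B$, the iterates $g^j(x)$, $j\neq0$, stay at a positive distance from $B$.

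Choose concentric balls $B'\subset\inte B''$ and $B''\subset\inte B$. Let $\Omega$ be the space of polynomial maps of $\R^d$ of degree at most $n$. Using a bump function, define for small $\omega\in\Omega$ a diffeomorphism $\varphi_\omega$ supported in $B$ and equal to $x\mapsto x+\omega(x)$ on $B''$, with $\varphi_0=\mathrm{id}$.

It is enough to approximate the $C^\infty$ maps $g\in\mathcal W$ with $T(g)\neq\emptyset$. For such a map, $\Lambda_g$ satisfies \eqref{eq:count}. Let $g_\omega=\varphi_\omega\circ g$ with $\omega$ small, and suppose that $x\in T(g_\omega)\cap B'$. Let $x'=\varphi_\omega^{-1}(x)\in\inte B''$. The $g_\omega$-orbit of $x$ visits $B$ only once. So $g_\omega=g$ on a uniform neighborhood of its forward orbit, and $g_\omega^{-1}=g^{-1}$ on a uniform neighborhood of its negative iterates. It follows that $x\in W^s(\Lambda_g)$ and $x'\in W^u(\Lambda_g)$, and that the jets at $x$ of the invariant manifolds of $g_\omega$ are $j^s_n(x)$ and $\varphi_\omega(j^u_n(x'))$, where $j_n^s$ and $j_n^u$ refer to $g$. Thus $(j^u_n(x'),j^s_n(x),\omega)$ belongs to
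$$Z=\left\{(\sigma,\tau,\omega)\mid \sigma\text{ is based in }\inte B''\text{ and }(\varphi_\omega(\sigma),\tau)\in\Sigma\right\}.$$

For each such $\sigma$, the map $\omega\mapsto\varphi_\omega(\sigma)$ is a submersion. By invariance, each piece of $\Sigma$ projects submersively to the variable $\tau$. Hence $Z$ is a finite union of manifolds which project submersively to the pairs $(\sigma,\tau)$, with fibers of dimension at most $\dim\Omega-d-\ell$. The pairs $(j^u_n(x'),j^s_n(x))$ lie in a countable union of sets of upper box dimension at most $D^u_n(\Lambda_g)+D^s_n(\Lambda_g)$. By \eqref{eq:count}, the part of $Z$ above these pairs has Hausdorff dimension smaller than $\dim\Omega$. Its projection to $\Omega$ has measure zero. Therefore $T(g_\omega)\cap B'=\emptyset$ for almost every small $\omega$.
\end{proof}

\noindent
{\it Proof of Proposition \ref{prop:removal}.}
Let $f\in\mathcal V$ and cover the compact set $T(f)$ by the interiors of finitely many balls $B'$ given by Lemma \ref{lem:local}. By \eqref{eq:closed}, they also cover $T(g)$ for $g$ near $f$, and each of the conditions $T(g)\cap B'=\emptyset$ is open. Each is also dense near $f$. Hence the set $\{g\mid T(g)=\emptyset\}$, which is open by \eqref{eq:closed}, is dense in $\mathcal V$. Now let $k$ run over the positive integers and $V$ over the finite unions of closed balls of a countable basis. Every degenerate tangency of every basic set lies in one of the resulting countably many sets $T(g)$. So the maps which have one form a meager set.
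\qed

\section{Tangencies of corank two}\label{sec:corank}
This section is devoted to the following theorem.

\begin{theo}\label{theo:A}
Let $d\ge4$. There is a $C^1$-open set $\mathcal O$ of diffeomorphisms of $M$ with the following properties:
\begin{itemize}
\item[-] it contains a $C^\infty$ map having a bi-focus with a homoclinic tangency,
\item[-] for every $1\le r\le\infty$ and for a $C^r$-generic map in $\mathcal O$, no basic set has a tangency of corank two or more.
\end{itemize}
\end{theo}

Theorem A follows by applying Theorem \ref{theo:MT} inside $\mathcal O$. The maps in $\mathcal O$ will be close to maps of rank two on a trapping ball, and trivial elsewhere.

\subsection{The dimension estimate}
Let $B$ be a closed $d$-disc in a coordinate chart, $L>1$ and $0<\epsilon<1$. We say that $f$ is {\it $(L,\epsilon)$-flat} on $B$ if $f(B)\subset\inte B$ and, at every point of $B$, the singular values $s_1\ge\dots\ge s_d$ of $Df$ satisfy
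$$s_1<L,\qquad s_3<L\epsilon,\qquad s_d>\epsilon/L .$$
This is a $C^1$-open condition.

\begin{prop}\label{prop:flat}
Given $L$, the following holds for $\epsilon$ small enough. If a $C^\infty$ diffeomorphism $f$ is $(L,\epsilon)$-flat on $B$ and $\Lambda\subset\inte B$ is a basic set with $\dim E^u\ge2$, then
$$D^u_1(\Lambda)+D^s_1(\Lambda)<d+4.$$
\end{prop}

Fix $\alpha$ with $(d+3)/(d+4)<\alpha<1$. In the next two lemmas $f$ and $\Lambda$ are as in the proposition, the bound on $\epsilon$ depends only on $L$ and $d$, and $\eta$ is small depending on $f$ and $\Lambda$. Three-dimensional volumes are multiplied by at most $L^3\epsilon<1$, so $\dim E^u=2$.

The first lemma is the covering argument of Douady and Oesterl\'e \cite{DO}.

\begin{lem}\label{lem:dim3}
The set $W^u_\eta(\Lambda)$ has upper box dimension at most $3$.
\end{lem}
\begin{proof}
Let $X=W^u_\eta(\Lambda)\subset\inte B$, and let $\mathcal N(t)$ be the least number of closed balls of radius $t$ centered in $X$ which cover $X$. For small $t$, the image of such a ball lies in a rectangular box with two sides of length $4Lt$ and $d-2$ sides of length $4L\epsilon t$. This box is a union of at most $C_dL^d\epsilon^{-2}$ sets of diameter at most $\epsilon t$, where $C_d$ depends only on $d$. Take $\epsilon\le(C_dL^d)^{-1}$. Since $X\subset f(X)$, we get $\mathcal N(\epsilon t)\le\epsilon^{-3}\mathcal N(t)$ for all small $t$, which gives the bound.
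\end{proof}

The second one is the usual regularity argument for invariant sections, see \cite{Sh}.

\begin{lem}\label{lem:holder}
The tangent spaces to the unstable manifolds are $\alpha$-H\"older on $W^u_\eta(\Lambda)$. The tangent spaces to the stable manifolds are $\alpha$-H\"older on $W^s_\eta(\Lambda)$.
\end{lem}
\begin{proof}
Take $\epsilon$ such that $L^3\epsilon\,(L/\epsilon)^\alpha<1$. Below, $K$ denotes constants independent of $N$. Area in $E^u$ is expanded, and the angle between $E^s$ and $E^u$ is bounded below. Considering the volume spanned by $E^u$ and a stable vector, we obtain
$$\|Df^N|_{E^s}\|\le K(L^3\epsilon)^N\quad\text{on }\Lambda.$$
The derivative at $E^u$ of the action of $Df^N$ on $2$-planes has norm at most
$$K\,\|Df^N|_{E^s}\|\,\|(Df^N|_{E^u})^{-1}\|\le K(L^3\epsilon)^N.$$
The same bound holds for the action of $Df^{-N}$ on $(d-2)$-planes at $E^s$. Let $\theta=2K(L^3\epsilon)^N$ and $A=2(L/\epsilon)^N$, and fix $N$ such that $\theta A^\alpha<1$. Near $\Lambda$, both $f^N$ and $f^{-N}$ are locally $A$-Lipschitz.

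Let $E(x)$ be the tangent plane to the unstable manifold at $x\in W^u_\eta(\Lambda)$. It is continuous in $x$. Hence, for $\eta$ and $\delta\le 1$ small and $|x-x'|\le\delta$,
$$\operatorname{dist}(E(x),E(x'))\le\theta\operatorname{dist}\left(E(f^{-N}x),E(f^{-N}x')\right)+C|x-x'| .$$
The modulus of continuity $\varpi$ of $E$ thus satisfies $\varpi(t)\le\theta\varpi(At)+Ct$ for $t\le\delta$. Iterate up to the first $j$ with $A^jt>\delta$. This gives
$$\varpi(t)\le C\theta^j+C\sum_{i<j}\theta^i(A^it)^\alpha=O(t^\alpha).$$
For the stable manifolds, exchange $f^N$ and $f^{-N}$.
\end{proof}

\noindent
{\it Proof of Proposition \ref{prop:flat}.}
The graph of an $\alpha$-H\"older map over a set of upper box dimension $D$ has upper box dimension at most $D/\alpha$. By the two lemmas, $D^u_1(\Lambda)\le3/\alpha$ and $D^s_1(\Lambda)\le d/\alpha$. Their sum is less than $d+4$ by the choice of $\alpha$.
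\qed

\subsection{A flat map with a bi-focus}
\noindent
{\it Proof of Theorem \ref{theo:A}.}
Let $\chi_0,\chi_1$ be smooth functions on $\mathbb C$ with disjoint compact supports, equal to $1$ near the disc $|x|\le1/2$ and near the point $1$ respectively. For $0<\epsilon\le1/16$ let
$$q_\epsilon(x)=\chi_0(x)(2+\epsilon)ix+\chi_1(x)\left(2i\epsilon x+(x-1)^2\right).$$
On $\R^d=\mathbb C\times\mathbb C\times\R^{d-4}$ consider the H\'enon-like map
$$H(x,y,w)=\left(q_\epsilon(x)+2\epsilon y,\;x,\;\epsilon w/2\right).$$
It is an orientation preserving diffeomorphism. Let $R\ge4\sup|q_\epsilon|$ for all such $\epsilon$. Then $H$ maps the ellipsoid
$$B=\left\{|x|^2+|y|^2/4+|w|^2\le R^2\right\}$$
into its interior. The derivative $DH$ is bounded uniformly in $\epsilon$, it is within $2\epsilon$ of a matrix of rank two, and its inverse has norm $O(1/\epsilon)$. So $H$ is $(L,\epsilon)$-flat on $B$ for some $L$ independent of $\epsilon$. Fix $\epsilon$ as in Proposition \ref{prop:flat}.

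The origin is a fixed point with multipliers $\pm2i$, $\pm i\epsilon$ and, if $d>4$, $\epsilon/2$. It is a bi-focus. Let $x_j=(2i)^j$ for $j\le0$ and $x_j=(i\epsilon)^j$ for $j\ge0$. A direct computation gives
$$x_{j+1}=q_\epsilon(x_j)+2\epsilon x_{j-1}\quad\text{for all }j,$$
so $(x_j,x_{j-1},0)$ is a homoclinic orbit. The map $q_\epsilon$ is holomorphic near each $x_j$ and $q_\epsilon'(x_j)x_j=q_\epsilon(x_j)$. Hence $(x_j,x_{j-1},0)$ is also an orbit of tangent vectors. It tends to zero in both time directions, so the homoclinic orbit is a tangency.

Let $G$ be a Morse--Smale diffeomorphism of $M$ with a sink, around which there is a chart containing $B$ such that $G(p)=p/2$ on $B$. By the disc theorem there is a diffeomorphism $\Phi$, supported in $\inte B$, with $\Phi(p/2)=H(p)$ for $p\in B$. Let $\mathcal O$ be the set of maps $f$ which are $(L,\epsilon)$-flat on $B$ and for which $\Phi^{-1}\circ f$ is Morse--Smale. It is $C^1$-open and it contains $\Phi\circ G$, which equals $H$ on $B$. This proves the first item.

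Let $f\in\mathcal O$ and let $\Lambda$ be a basic set of $f$. Since $B$ is a trapping region, $\Lambda$ is either contained in $\inte B$ or disjoint from $B$. In the second case the orbits in $W^s(\Lambda)$ avoid $B$, so they are orbits of $\Phi^{-1}\circ f$. Then $\Lambda$ is a periodic orbit without homoclinic points, and it has no tangency. A basic set with a tangency of corank at least two is therefore contained in $\inte B$, and it has $\dim E^u\geq 2$. If $f$ is $C^\infty$, Proposition \ref{prop:flat} gives \eqref{eq:count} with $\ell=4$. The second item follows from Proposition \ref{prop:removal}.
\qed

\section{The upper bound on the order}\label{sec:upper}
Here we estimate the dimension of the sets of jets of any order.

\begin{theo}\label{theo:C}
Let $d\geq 2$ and let $\Lambda$ be a basic set of a $C^\infty$ diffeomorphism with $\dim E^u=1$. For every $n\geq1$,
$$D^s_n(\Lambda)<d\qquad\text{and}\qquad D^u_n(\Lambda)\le d .$$
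\end{theo}

With $n=\ell=d$ this gives \eqref{eq:count}. Theorem C then follows from Proposition \ref{prop:removal}, and from the same statement for the inverse maps when $\dim E^s=1$.

In this section a family of functions is called {\it uniformly smooth} if, for each order, its derivatives of that order are uniformly bounded. We fix $n$ and an arbitrarily small $\nu>0$. Constants $C$ may depend on $f,\Lambda,n$ and $\nu$. By the Landau--Kolmogorov interpolation inequality, the members $\phi$ of a uniformly smooth family on a fixed convex body satisfy
\begin{equation}\label{eq:interp}
\|\phi\|_{C^{nd}}\le C\|\phi\|_{C^0}^{1-\nu}.
\end{equation}

\subsection{Orbit segments}
Use an adapted metric in which $E^u\perp E^s$. For $p\in\Lambda$, identify $E^u_p\oplus E^s_p$ isometrically with $\R\times\R^{d-1}$, rescale by a small factor independent of $p$, and apply the exponential map of a fixed smooth metric. In these uniformly smooth charts $f$ becomes a map $f_p$ which fixes the origin and has
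$$Df_p(0)=\operatorname{diag}(a_p,A_p),\qquad |a_p|^{-1},\ \|A_p\|\le\lambda<1 .$$
Let $\mathbb D$ be the closed unit ball of $\R^{d-1}$ and $P=[-1,1]\times\mathbb D$. We use the norm $|(x,y)|=\max(|x|,|y|)$. By the choice of the scaling factor, $f_p$ is as $C^1$-close to its linear part on $2P$ as we wish. For points of $P$, the relation $f_p(x,y)=(x',y')$ can then be written as
$$(x,y')=\Xi_p(x',y).$$
The maps $\Xi_p:P\to P$ are uniformly smooth, they fix the origin, and they contract by a common factor $\theta<1$.

Fix a Markov partition of $\Lambda$ whose elements are much smaller than the charts. For every admissible word $w=w_0\dots w_m$ choose $p_w\in\Lambda$ with $f^j(p_w)\in w_j$ for $0\le j\le m$, and set
$$f_j=f_{f^j(p_w)},\qquad \mu_j=\left|Df^j|_{E^u(p_w)}\right|,\qquad J_j=\left|\det Df^j|_{E^s(p_w)}\right| .$$
Define also
$$\mu(w)=\mu_m,\qquad J(w)=J_m,\qquad \Delta(w)=\sum_{j=0}^mJ_j\frac{\mu_j}{\mu_m}.$$
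By Theorem \ref{theo:Bowen} and the continuity of the pressure, there is $s\in(0,1)$ such that
\begin{equation}\label{eq:sums}
\sum_w\mu(w)^{-s}<\infty\qquad\text{and}\qquad\sum_wJ(w)<\infty ,
\end{equation}
where the sums run over the words of all lengths. By bounded distortion, the $j$-th term of $\Delta(w)$ is at most $CJ(w_0\dots w_j)/\mu(w_j\dots w_m)$. These two subwords determine $w$ and $j$. Hence
\begin{equation}\label{eq:Delta}
\sum_w\Delta(w)\le C\sum_uJ(u)\sum_v\mu(v)^{-1}<\infty .
\end{equation}

\begin{lem}\label{lem:segments}
For every word $w$ and every $(x,y)\in P$ there is a unique sequence $z_j=(x_j,y_j)\in P$, $0\le j\le m$, with $z_{j+1}=f_j(z_j)$, $x_m=x$ and $y_0=y$. Moreover,
\begin{itemize}
\item[-] the maps $(x,y)\mapsto z_j$ are uniformly smooth, over all $w$ and $j$,
\item[-] $|z_j|\le\theta^{\min(j,m-j)}$,
\item[-] on the graph of a $1$-Lipschitz map $[-1,1]\to\mathbb D$, the points which stay in $P$ up to time $m$ form an arc whose $j$-th image has length at most $C\mu_j/\mu_m$.
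\end{itemize}
\end{lem}
\begin{proof}
The equations $(x_j,y_{j+1})=\Xi_{f^j(p_w)}(x_{j+1},y_j)$ describe the fixed point of a $\theta$-contraction in the supremum norm. The derivatives of this contraction are bounded independently of $w$. This gives existence, uniqueness and the first item. The same equations give $|z_j|\le\theta\max(|z_{j-1}|,|z_{j+1}|)$ for $0<j<m$, which implies the second item.

The graph transforms by the $f_j$ preserve $1$-Lipschitz graphs. Along such a graph, $f_j$ multiplies the increments of the first coordinate by $a_{f^j(p_w)}(1+O(|z_j|))$. As $\sum|z_j|$ is bounded, $|dx_m/dx_j|$ is comparable to $\mu_m/\mu_j$. The third item follows.
\end{proof}

For small $\rho>0$, let $\mathcal A_\rho$ be the set of words with $1/\rho\le\mu(w)\le C_0/\rho$. If $C_0$ is large, the forward itinerary of every point of $\Lambda$ begins with a word of $\mathcal A_\rho$, and its backward itinerary ends with one. By \eqref{eq:sums},
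\begin{equation}\label{eq:card}
\#\mathcal A_\rho\le C\rho^{-s}.
\end{equation}

\subsection{The approximating families of curves}
Write $Y_w(x,y)=y_m$. The graph of $Y_w(\cdot,y)$ is the image at time $m$ of the horizontal segment at height $y$. Each word thus gives a $(d-1)$-parameter family of curves. The next lemma bounds the volume which this family sweeps in the space of jets.

\begin{lem}\label{lem:minors}
Let $0<\rho\le1$ and $x\in[-1,1]$. The minors of order $d-1$ of the derivative of
$$\Theta_{w,x}:y\mapsto\left(Y_w,\partial_xY_w,\dots,\partial_x^nY_w\right)(x,y)$$
are bounded by $C\rho^{-\nu}(\Delta(w)+\rho)$.
\end{lem}
\begin{proof}
Fix $y$. Let $\sigma_j$ be the slope at $z_j$ of the $j$-th image of the horizontal segment at height $y$. Write $f_j=(f_j^1,f_j^2)$. Modulo the tangent lines to these images, $Df_j$ acts on vertical vectors by
$$N_j(x)=D_yf^2_j(z_j)-\sigma_{j+1}D_yf^1_j(z_j).$$
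Setting $M_j=N_{j-1}\cdots N_0$, we have $D_yY_w(x,y)=M_m(x)$. Moreover $\|N_j\|\le1$ and $N_j=A_{f^j(p_w)}+O(|z_j|)$. By the second item of Lemma \ref{lem:segments},
$$|\det M_j(x)|\le CJ_j .$$
By the first item, applied to $f_0,\dots,f_{j-1}$, the images of the horizontal segment have uniformly bounded curvature. So the third item gives $\|N_j(x')-N_j(x)\|\le C\mu_j/\mu_m$ for all $x,x'$. Telescoping the product,
\begin{equation}\label{eq:telescope}
M_m(x')=\sum_{j=0}^mB_jM_j(x),\qquad\|B_j\|\le C\frac{\mu_j}{\mu_m},
\end{equation}
where $B_m=\mathrm{id}$ and $B_j=N_{m-1}(x')\cdots N_{j+1}(x')\left(N_j(x')-N_j(x)\right)$ for $j<m$.

Let $\phi(\xi_1,\dots,\xi_{d-1})$ be a determinant whose $i$-th row is a chosen row of $M_m(\xi_i)$. Expand each row by \eqref{eq:telescope}. Consider the term with indices $j_1,\dots,j_{d-1}$ and let $j$ be the smallest of them. All its rows have $M_j(x)$ as a right factor. Hence this term is at most
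$$CJ_j\prod_{i}\frac{\mu_{j_i}}{\mu_m}.$$
Since $\sum_j\mu_j/\mu_m\le C$, summing over the indices gives $|\phi|\le C\Delta(w)$.

The functions $\phi$ are uniformly smooth on $[-1,1]^{d-1}$. Each minor of $D\Theta_{w,x}$ is a partial derivative, of order at most $n(d-1)$, of one of them at $(x,\dots,x)$. By \eqref{eq:interp} it is bounded by $C(\Delta(w)+\rho)^{1-\nu}\le C\rho^{-\nu}(\Delta(w)+\rho)$.
\end{proof}

\begin{lem}\label{lem:cover}
The set $\Theta_{w,x}(\mathbb D)$ can be covered by $C\rho^{-2\nu}(\Delta(w)+\rho)\rho^{-(d-1)}$ balls of radius $C\rho$.
\end{lem}
\begin{proof}
Cut $\mathbb D$ by a grid of mesh $\rho^{\nu/(d-1)}$ into at most $C\rho^{-\nu}$ pieces. The maps $\Theta_{w,x}$ are uniformly smooth. So on each piece $\Theta_{w,x}$ is within $C\rho$, in the $C^1$ norm, of a Taylor polynomial whose degree depends only on $d$ and $\nu$. The image of the piece under this polynomial is a semialgebraic set of bounded diameter and complexity. By Lemma \ref{lem:minors} and the area formula, its $\mathcal H^{d-1}$ measure is at most $C\rho^{-\nu}(\Delta(w)+\rho)$. Apply Theorem \ref{theo:Vit} and sum over the pieces.
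\end{proof}

\noindent
{\it Proof of Theorem \ref{theo:C}.}
Take $\eta$ much smaller than the charts. We start with the stable manifolds. Let $q\in\Lambda$ and let $w\in\mathcal A_\rho$ begin its forward itinerary. In the chart at $p_w$, the local stable manifolds of $q$ and $p_w$ are uniformly smooth graphs over $\mathbb D$ whose points stay in $P$ up to time $m$. By the third item of Lemma \ref{lem:segments}, applied to horizontal segments, they are $C\rho$-close. By \eqref{eq:interp} their $n$-jets are $C\rho^{1-\nu}$-close. The jets of one graph are covered by $C\rho^{-(d-1)}$ balls of radius $\rho$. Using \eqref{eq:card}, we get
$$D^s_n(\Lambda)\le\frac{d-1+s}{1-\nu}.$$

Now let $w=w_0\dots w_m\in\mathcal A_\rho$ end the backward itinerary of $q$. In the chart at $p_w$, the local unstable manifold of $f^{-m}(q)$ is a $1$-Lipschitz graph. Its points which stay in $P$ up to time $m$ form an arc of length at most $C\rho$. Let $y$ be the height of one of them. The image of this arc is the local unstable manifold of $q$ in the chart at $f^m(p_w)$. It is therefore $C\rho$-close to the graph of $Y_w(\cdot,y)$. By \eqref{eq:interp}, each of its $n$-jets is within $C\rho^{1-\nu}$ of a set $\{x\}\times\Theta_{w,x}(\mathbb D)$, where $x$ belongs to a fixed $\rho$-net of $[-1,1]$. By Lemma \ref{lem:cover}, \eqref{eq:Delta} and \eqref{eq:card}, the set $j^u_n(W^u_\eta(\Lambda))$ is covered by
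$$C\rho^{-1}\sum_{w\in\mathcal A_\rho}\rho^{-2\nu}(\Delta(w)+\rho)\rho^{-(d-1)}\le C\rho^{-d-2\nu}$$
balls of radius $C\rho^{1-\nu}$. Hence $D^u_n(\Lambda)\le(d+2\nu)/(1-\nu)$. Letting $\nu\to0$ gives both inequalities, because $s<1$.
\qed

\section{Robust tangencies of maximal order}\label{sec:example}
We now construct the example which shows that Theorem C is sharp.

\begin{theo}\label{theo:B}
Let $d\ge2$. There is a compactly supported $C^\infty$ diffeomorphism $f$ of $\R^d$ with a horseshoe $\Lambda_f$ such that $\dim E^u=1$ and, for every $g$ sufficiently $C^d$-close to $f$, the set $\Lambda_g$ has a tangency of order $d-1$.
\end{theo}

The argument takes place in a bounded set, so Theorem B follows by placing $f$ in a chart. The contacts of order $d-1$ between the two laminations will be confined to a Lipschitz curve. We will show that each lamination cuts this curve in a large Cantor set, and that these two Cantor sets meet.

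\subsection{Trees of intervals}
Fix
$$b=4d+5,\qquad\kappa=\frac1{10b^2},\qquad n=200b^4 .$$
For $m\ge n$ and $1\le i\le m$, define the {\it slots}
$$Z^m_i=\left[\frac{i-1+\kappa/2}{m},\frac{i-\kappa/2}{m}\right].$$
The components of the complement of the slots in $[0,1]$ are called {\it joints}.

\begin{defin}
An \emph{$m$-tree} is a family of compact intervals, generated from a root interval by passing to children, with the following property. For each member $I$ there is a homeomorphism $\psi_I:[0,1]\to I$ with
$$\frac12\le\frac{|\psi_I(t)-\psi_I(t')|}{|I|\,|t-t'|}\le2\quad\text{for } t\ne t',$$
such that the children of $I$ are the intervals $\psi_I(Z^m_i)$, with at most $d$ indices $i$ omitted. The \emph{limit set} consists of the points which lie in members of all generations.
\end{defin}

The next statement plays the role of Newhouse's gap lemma.

\begin{lem}\label{lem:trees}
Consider an $m_1$-tree and an $m_2$-tree, $m_1,m_2\geq n$, with roots $I_1\supset I_2$ and $|I_1|\le3|I_2|$. Then their limit sets intersect.
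\end{lem}
\begin{proof}
Call {\it holes} of a member $I$ of an $m$-tree the images under $\psi_I$ of the joints and of the omitted slots. The holes and the children of $I$ have length between $\kappa|I|/(4m)$ and $2|I|/m$. Two children are at distance at least $\kappa|I|/(2m)$.

We claim that an interval of length $t$ meets at most $d+1$ holes of one tree with length in $[t/b^2,t/b)$. Suppose that it meets two such holes belonging to different members, and let $I$ be the smallest member containing these two members. One of the two holes lies in a child of $I$. Hence
$$t\le\frac{4b^2|I|}{m^2}\le\frac{\kappa|I|}{5m}.$$
The other hole is then too short to be a hole of $I$, and too close to lie in another child. This contradicts the choice of $I$. So all the holes in question belong to a single member $I$. If one of them comes from a joint, then $t\le2b^2\kappa|I|/m=|I|/(5m)$. This is less than the distance between the images of two joints. At most $d$ holes come from omitted slots, and the claim is proved.

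We construct nested closed intervals $K_j$ of length $b^{-j}|I_2|$ such that $K_j$ misses all holes, of both trees, of length at least $|K_j|/b$. All holes have length at most $6|I_2|/n<|I_2|/b$, so we can start with $K_0=I_2$. Divide $K_j$ into $b$ equal parts. By the claim, $K_j$ meets at most $2(d+1)$ holes of length at least $|K_j|/b^2$. Each of them meets at most two parts. Since $4(d+1)<b$, some part is free, and we take it as $K_{j+1}$. The point $\bigcap K_j$ lies in both roots and in no hole, hence in both limit sets.
\end{proof}

\subsection{The model}
Use coordinates $(x,y,z)\in\R\times\R^{d-2}\times\R$ and let $Q=[0,1]^d$. Set $\beta=1/(10n)$ and $c_i=(n+i)/(3n)$ for $1\le i\le n$. A {\it brick of row $i$} is a product
$$Y_1\times\dots\times Y_{d-2}\times Z^n_i,\qquad Y_l\in\left\{\left[\tfrac{\beta}{10},\,c_i-\tfrac{\beta}{10}\right],\ \left[c_i+\tfrac{\beta}{10},\,1-\tfrac{\beta}{10}\right]\right\}.$$
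The sides $Y_l$ have length between $1/4$ and $2/3$. The bricks are pairwise disjoint. Enumerate them as $B_1,\dots,B_{N-1}$, where $N=2^{d-2}n+1$.

Let $R_a=Z^N_a\times[0,1]^{d-1}$ for $1\le a\le N$. For $a<N$, let $f$ be, near $R_a$, the affine map which sends $R_a$ onto $[0,1]\times B_a$ and acts increasingly on each coordinate separately. It expands $x$ by $\mu=N/(1-\kappa)$ and it contracts the other coordinates by factors in $[1/\mu,2/3]$.

Let $x_*$ be the center of $Z^N_N$. Near $R_N$ let
$$f(x,y,z)=\left(X(x,y,z),\ \left(\tfrac{y_l}{2}+\tfrac14\right)_{1\le l\le d-2},\ \tfrac1n+\sigma(x-x_*)\right),$$
where
$$X(x,y,z)=2z-\frac12+(x-x_*)^d+\sum_{l=1}^{d-2}\left(y_l-\frac12\right)(x-x_*)^l .$$
For $\sigma\ne0$ this is an embedding. Choose the sign of $\sigma$ so that it preserves orientation. Choose $|\sigma|$ so small that the last coordinate stays in the joint between $Z_1^n$ and $Z_2^n$. The images of the boxes $R_a$ are then disjoint. By the disc theorem, $f$ extends to a compactly supported diffeomorphism of $\R^d$.

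From now on $g$ is $C^d$-close to $f$, and $o(1)$ denotes quantities which tend to zero uniformly as $g\to f$. For $a<N$, let $R_a(g)$ be the set of points of $Q$ near $R_a$ whose image is in $Q$, and let $R(g)$ be the union of these sets. The maximal invariant set of $R(g)$ is a horseshoe $\Lambda_g$. Consider
$$\mathcal L^u=\bigcap_{j\ge1}g^j(R(g)),\qquad\mathcal L^s=\bigcap_{j\ge0}g^{-j}(R(g)).$$
The first set is a union of pieces of unstable manifolds, which are graphs $(y,z)=u(x)$ over $[0,1]$. The second is a union of pieces of stable manifolds, which are graphs $x=v(y,z)$ over $[0,1]^{d-1}$. For $g=f$ the functions $u$ and $v$ are constant. So in general their derivatives of orders $1$ to $d$ are $o(1)$.

\subsection{The curve of degenerate contacts}
For $p\in\mathcal L^u$, let $U(p)$ be the list of derivatives of orders $1$ to $d-1$, at $p$, of the function $u$ whose graph contains $p$. Define $S(p)$ for $p\in\mathcal L^s$ in the same way.

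\begin{lem}\label{lem:lip}
The maps $U$ and $S$ are Lipschitz with constant $o(1)$.
\end{lem}
\begin{proof}
On $R_a(g)$ we have $U(g(p))=\Gamma_g(p,U(p))$, where $\Gamma_g$ is the action of $g$ on $(d-1)$-jets of graphs. It converges to $\Gamma_f$ in the $C^1$ topology. The map $\Gamma_f$ does not depend on $p$, and it is linear in the jet with norm at most $2/(3\mu)$. Hence, if $p,p'\in\mathcal L^u$ lie in the same set $g(R_a(g))$,
\begin{eqnarray*}
|U(p)-U(p')|&\le&\left(\frac{2}{3\mu}+o(1)\right)|U(g^{-1}p)-U(g^{-1}p')|+o(1)|p-p'|,\\
|g^{-1}p-g^{-1}p'|&\le&(\mu+o(1))|p-p'| .
\end{eqnarray*}
If they lie in different sets, their distance is bounded below, so $|U(p)-U(p')|\le o(1)|p-p'|$. Iterate until the backward orbits are in different sets, or indefinitely if this never happens. We obtain
$$|U(p)-U(p')|\le o(1)\sum_{j\geq0}(3/4)^j\,|p-p'| .$$
The action of $f^{-1}$ on the jets of the graphs $x=v(y,z)$ also has norm at most $2/(3\mu)$, and $f$ is $\mu$-Lipschitz on each $R_a$, $a<N$. So the same proof applies to $S$.
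\end{proof}

\begin{lem}\label{lem:curve}
There is a curve $\zeta(z)=(x(z),y(z),z)$, $z\in[0,1]$, with the following properties:
\begin{itemize}
\item[-] the map $z\mapsto(x(z),y(z))$ is $o(1)$-close to $(x_*,\frac12,\dots,\frac12)$ and has Lipschitz constant $o(1)$,
\item[-] if $\zeta(z)\in\mathcal L^u$ and $g(\zeta(z))\in\mathcal L^s$, then $g(\zeta(z))$ is a tangency of $\Lambda_g$ of order $d-1$.
\end{itemize}
\end{lem}
\begin{proof}
Extend $U$ and $S$ to $\R^d$, component by component, keeping their supremum norms and Lipschitz constants $o(1)$. For $p\in R_N$, let $\gamma_p(t)$ be the polynomial graph of degree at most $d-1$ through $p$ with derivatives $U(p)$, parametrized by the increment $t$ of $x$. Let $x=v_p(y,z)$ be the polynomial graph of degree at most $d-1$ through $g(p)$ with derivatives $S(g(p))$, and let $h_p=x-v_p(y,z)$. Define
$$F_g(p)=\left(\frac1{j!}\frac{d^j}{dt^j}\Big|_{t=0}h_p\left(g(\gamma_p(t))\right)\right)_{1\le j\le d-1}.$$
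This is a polynomial in $U(p)$, $S(g(p))$ and the derivatives of $g$ at $p$ of order at most $d-1$. Hence $F_g-F_f$ has supremum norm and Lipschitz constant $o(1)$.

The components of $F_f$ are $\partial_x^jX/j!$. They do not depend on $z$ and they vanish at $(x,y)=(x_*,\frac12,\dots,\frac12)$. Their linear parts at this point are
$$y_1-\tfrac12,\quad\dots,\quad y_{d-2}-\tfrac12,\quad d\,(x-x_*),$$
which are independent. The Lipschitz implicit function theorem gives a curve $\zeta$ as in the first item on which $F_g=0$.

If $p=\zeta(z)\in\mathcal L^u$ and $g(p)\in\mathcal L^s$, the polynomial graphs have the same $(d-1)$-jets as the true invariant manifolds. So $g(p)$ is a tangency of order at least $d-1$. For the true manifolds, the derivative of order $d$ is $\partial_x^dX+o(1)=d!+o(1)\neq0$. The order is thus exactly $d-1$.
\end{proof}

\subsection{The two Cantor sets}
\begin{lem}\label{lem:twotrees}
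For $g$ close enough to $f$,
\begin{itemize}
\item[-] the set $\{z\mid\zeta(z)\in\mathcal L^u\}$ contains the limit set of an $n$-tree with root $[0,1]$,
\item[-] the set $\{z\mid g(\zeta(z))\in\mathcal L^s\}$ contains the limit set of an $N$-tree whose root is $o(1)$-close to $[1/4,3/4]$.
\end{itemize}
\end{lem}
\begin{proof}
Call {\it vertical} a curve in $Q$ which is a $(\beta/10)$-Lipschitz graph over $z\in[0,1]$ and whose $y$-coordinate stays in the {\it core} $[\beta,1-\beta]^{d-2}$. The curve $\zeta$ is vertical. Row $i$ is {\it good} for a vertical curve if $|y_l(0)-c_i|\ge\beta$ for all $l$. The points $c_i$ are more than $2\beta$ apart, so at most $d-2$ rows are not good.

The affine map from $[0,1]$ onto $[\beta/10,c_i-\beta/10]$ sends $[\beta,1-\beta]$ onto an interval containing $[4\beta/5,c_i-4\beta/5]$. The analogous statement holds on the other side of $c_i$. Hence in each good row $i$ there is a brick $B_a$ such that the $y$-coordinate of the curve stays in the image of the core, at distance at least $\beta/10$ from its boundary. The branch of $f^{-1}$ on $[0,1]\times B_a$ expands $z$ by more than $n$, expands $y$ by less than $4$, and contracts $x$. It follows that the preimage under $g$ of the part of the curve in $g(R_a(g))$ is again a vertical curve. This part lies over an interval whose endpoints are $o(1)$-close to those of $Z_i^n$.

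Start from $\zeta$ and repeat this step in all good rows. We obtain a nested family of parameter intervals. For an interval $I$ of generation $j$, the curve $g^{-j}(\zeta(I))$ is vertical. Let $\psi_I:[0,1]\to I$ send the $z$-coordinate on this curve to the corresponding parameter of $\zeta$. If a parameter $z$ lies in intervals of all generations, then $\zeta(z)\in\mathcal L^u$.

It remains to bound the distortion of $\psi_I$. The arc $g^{-k}(\zeta(I))$, $0\le k\le j$, has diameter $\delta_k\le C2^{k-j}$. A chord of this arc is sent by $g^{-1}$ to its image under the average of $Dg^{-1}$ along the chord. This average is $o(1)$-close to the diagonal matrix $Df^{-1}$. Since the branches of $f$ are affine and $d\geq2$, the averages for two chords differ by at most $o(1)\delta_k$. Take two chords of $\zeta(I)$, and let $e_k$ be the distance between the slopes of the corresponding chords after $k$ steps. Then $e_0\le1$ and
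$$e_{k+1}\le e_k/2+o(1)\delta_k .$$
At step $k$, the logarithms of the factors by which their $z$-increments are multiplied differ by at most $o(1)(\delta_k+e_k)$. The sum over $k$ is $o(1)$, uniformly in $j$. So all difference quotients of $\psi_I$ are $(1+o(1))|I|$ in absolute value. Precompose $\psi_I$ with a piecewise affine homeomorphism with slopes $1+o(1)$, so that the children become exactly the images of the slots. The family is then an $n$-tree.

For the second item, call {\it horizontal} a curve in $Q$ which is a $1$-Lipschitz graph over $x\in[0,1]$. Along $g\circ\zeta$, the $x$-coordinate is $2z-1/2$ and the other coordinates are constant, up to errors with supremum norm and Lipschitz constant $o(1)$. Hence the part of $g\circ\zeta$ with $0\le x\le1$ is horizontal, and its parameter interval is $o(1)$-close to $[1/4,3/4]$. For every $a<N$, the part of a horizontal curve in $R_a(g)$ lies over an interval $o(1)$-close to $Z^N_a$, and its image is horizontal. Only the slot $Z^N_N$ is omitted. The distortion estimate above applies with $g$ in place of $g^{-1}$ and $x$ in place of $z$, and it gives the required $N$-tree.
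\end{proof}

\noindent
{\it Proof of Theorem \ref{theo:B}.}
By Lemma \ref{lem:twotrees} and Lemma \ref{lem:trees}, there is $z$ with $\zeta(z)\in\mathcal L^u$ and $g(\zeta(z))\in\mathcal L^s$. By Lemma \ref{lem:curve}, the point $g(\zeta(z))$ is a tangency of $\Lambda_g$ of order $d-1$.
\qed

\begin{rem}
The orbit of this tangency is contained in $\mathcal L^u\cup\mathcal L^s$. As $g\to f$, this set is eventually contained in any neighborhood of the corresponding compact set for $f$. So the tangency is robust also in the stronger sense of Remark \ref{rem:MT}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{As} M. Asaoka, {\it Stable intersection of Cantor sets in higher dimension and robust homoclinic tangency of the largest codimension}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{BR} P. G. Barrientos, A. Raibekas, {\it Robust tangencies of large codimension}, Nonlinearity 30 (2017).
\bibitem{BD} C. Bonatti, L. J. D\'iaz, {\it Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).
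\bibitem{Bo} R. Bowen, {\it Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem{DO} A. Douady, J. Oesterl\'e, {\it Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris 290 (1980).
\bibitem{GTS} S. Gonchenko, D. Turaev, L. Shilnikov, {\it Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity 20 (2007).
\bibitem{Hi} M. W. Hirsch, {\it Differential topology}, Springer, 1976.
\bibitem{MT} D. Mints, D. Turaev, {\it High order tangencies, paratangencies, and universal dynamics}, arXiv:2611.29561 (2026).
\bibitem{N1} S. Newhouse, {\it Nondensity of Axiom A(a) on $S^2$}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.
\bibitem{N2} S. Newhouse, {\it The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES 50 (1979).
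\bibitem{PT} J. Palis, F. Takens, {\it Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.
\bibitem{PV} J. Palis, M. Viana, {\it High dimension diffeomorphisms displaying infinitely many periodic attractors}, Ann. of Math. 140 (1994).
\bibitem{Sh} M. Shub, {\it Global stability of dynamical systems}, Springer, 1987.
\bibitem{YC} Y. Yomdin, G. Comte, {\it Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

\end{document}
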